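\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eb}{E_{\rm bif}}
\newcommand{\Imax}{I_{\max}}

\begin{document}

\title{When do series of quantum resonances converge to classical bifurcations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arranz, Benito, and Borondo found numerically that the series of avoided crossings of LiCN, followed as functions of the Planck constant, extrapolate at $\hbar=0$ to the bifurcation energies of the classical resonances. We determine the limit of such a series rigorously for a weakly coupled $a$:$b$ resonance Hamiltonian of any order, with general anharmonicity. The limit is the bifurcation energy if and only if $a=2$ or $a\ge4$. For $a=2$ it is approached as $\hbar^{2/3}$, not linearly. For $a=3$ it lies strictly between two bifurcations. For $a=1$, the case of five of the seven LiCN series, it misses the bifurcation by an amount proportional to the $2/3$ power of the coupling. To leading order, the bifurcation lies instead where the gap is $(27/16)^{1/6}$ times its minimum. The results for $a=1$ are also proved for nonintegrable Schr\"odinger operators.
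\end{abstract}

\maketitle

\section{Introduction}

Ever since Fermi's analysis of the CO$_2$ spectrum~\cite{Fermi}, the mixing of nearly degenerate vibrational states has been associated with commensurate classical frequencies. Semiclassical methods relate the resulting splittings to classical resonance zones~\cite{Uzer,Ozorio,Wisniacki}, and the instability of a vibration leaves recognizable marks on the spectrum~\cite{Heller}. The two kinds of resonance do not match state by state~\cite{Roberts}, however, and a recent review describes their correspondence as still under investigation~\cite{Shudo}.

Arranz, Benito, and Borondo~\cite{ABB} proposed a quantitative form of this correspondence. They varied $\hbar$ in a two-mode model of LiCN and followed the avoided crossings between the states $(0,N)$ and $(a,N-b)$. As $N$ grows these crossings move toward $\hbar=0$, and a linear extrapolation of their energies lands near the bifurcation that creates the classical $a$:$b$ resonance. They identified the two energies and ascribed the differences to the extrapolation. The series that forms the frontier of scars~\cite{scars} missed by more than $100$~cm$^{-1}$ and was left open. Their analytical theory uses fitted expansions in the quantum numbers. It has no resonant coupling, so its levels cross exactly.

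The coupling cannot be dropped in this limit. It opens a gap of order $\hbar^{a/2}$, whereas the next level to which it connects the pair is only of order $\hbar^2$ away. For $a\le3$, which includes every series of Ref.~\cite{ABB}, the two-level picture therefore fails as $\hbar\to0$, however weak the coupling is.

In this paper we keep the coupling and find the limit for every $a$. This decides when the proposed correspondence is exact and supplies the correction when it is not. Several ingredients are known. The classical bifurcation patterns are those of the standard resonance normal forms~\cite{Meyer,Henrard,Schomerus}. For driven oscillators, the passage from isolated crossings to classical behavior~\cite{Barth} and the dependence of the order of a phase transition on the number of driving photons~\cite{Minganti} have been studied. The exponents that we obtain for $a=2$ are those of finite-size scaling in infinitely coordinated spin models and Kerr resonators~\cite{Botet,Zhang}. Beams on stable orbits go back to Refs.~\cite{Voros,Ralston,PaulUribe}. Our contribution is the classification of the limits, the law that recovers the $1$:$b$ bifurcation from the spectrum, and the proof that the $\hbar^{2/3}$ term for $a=2$ does not vanish.

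Section~\ref{sec:sys} introduces the model and the classical and quantum quantities to be compared. Section~\ref{sec:cl} locates the bifurcations, Sec.~\ref{sec:qu} states the results and compares them with the LiCN data, and Sec.~\ref{sec:th} contains the proofs. Section~\ref{sec:end} concludes.

\section{\label{sec:sys}System description and calculations}

\subsection{Hamiltonian model}

Let $h(I_1,I_2)$ be a smooth function of the actions of a stretching mode and a bending mode, with angles $\phi_1,\phi_2$ and frequencies $\omega_i=\partial h/\partial I_i$. The four expansions fitted in Ref.~\cite{ABB} are examples. Fix positive integers $a,b$. They need not be coprime: in LiCN symmetry makes $b$ even, so the 1:7 resonance has $(a,b)=(2,14)$. Put
\[
I=I_1,\qquad K=I_2+\frac ba I_1,\qquad \phi=\phi_1-\frac ba\phi_2,\qquad F(I,K)=h\Big(I,K-\frac ba I\Big).
\]
The resonance Hamiltonian, with a smooth form factor $w$ and $\eps>0$, is
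\begin{equation}\label{eq:H}
H=F(I,K)-\eps\,w(I,K)\,I^{a/2}\cos a\phi .
\end{equation}
Subscripts $I$ and $K$ will denote derivatives.

On the bending orbit $I=0$ the detuning is $\delta(K)=F_I(0,K)=\omega_1-(b/a)\omega_2$. We assume that $\delta(K_*)=0$ for some $K_*>0$, and that
\[
\delta'=\delta'(K_*),\qquad \Omega=F_K(0,K_*),\qquad \chi=F_{II}(0,K_*),\qquad w_*=w(0,K_*)
\]
are all nonzero. A shift of $\phi$ gives $w_*$ the sign of $\chi$. The results are expressed through
\begin{equation}
E_*=F(0,K_*),\qquad \Lambda=-\frac{\chi\Omega}{\delta'},\qquad q=\frac{\eps w_*}{\chi}>0 .
\end{equation}
If $h=\omega_1I_1+h_2(I_2)$, then $\Lambda=\omega_1$. In general
\begin{equation}\label{eq:conv}
F(0,K)=E_*-\Lambda\,\delta/\chi+O(\delta^2).
\end{equation}

We work in a window $0\le I\le\Imax$, $K\in\mathcal W$, where $\mathcal W$ is a closed interval centered at $K_*$. First $\Imax$, then $\mathcal W$, and then $\eps$ are chosen sufficiently small. None of them depends on $\hbar$. In the proofs for Eq.~(\ref{eq:H}) we take $\chi>0$, the other case following from $H\to-H$. Then $F_{II}$ and $w$ are positive in the window, and $F_I>0$ for $I\ge\Imax/2$.

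For $a=1$ we also treat the generally nonintegrable Hamiltonian
\begin{equation}\label{eq:full}
H=h(I_1,I_2)+\eps V ,
\end{equation}
where $V$ is any smooth function on phase space. Here $w_*$ is defined by writing the $\phi_2$ average, at fixed $\phi$ and $K=K_*$, of the term of $V$ of order $I^{1/2}$ as $-w_*I^{1/2}\cos\phi$.

\subsection{Classical calculations}

In Eq.~(\ref{eq:H}) the action $K$ is conserved. The periodic orbits of the resonance are the critical points of $H$ in the plane with polar coordinates $(\sqrt{2I},\phi)$. The origin is one of them if $a\ge2$. The others satisfy
\begin{equation}\label{eq:crit}
\cos a\phi=\pm1,\qquad F_I=\pm\eps\,(wI^{a/2})_I .
\end{equation}
At the end of $\mathcal W$ where $\delta/\chi>0$ there is a single orbit. We call $\Eb$ the energy of the first bifurcation met when $\delta/\chi$ is lowered from there. For $\Lambda>0$ this is the energy at which the resonance first appears, as in Ref.~\cite{ABB}.

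The minimum of $H$ over $\phi$ is $U(I,K)=F-\eps wI^{a/2}$. Call $K$ \emph{regular} if $U(\cdot,K)$ has a unique global minimum $I_m$, and either $I_m>0$ with $U_{II}>0$, or $I_m=0$ with $\mu\equiv U_I(0,K)>0$. At a regular point define
\begin{equation}\label{eq:omega}
\omega(K)=\begin{cases}
a\,(\eps wI^{a/2}U_{II})^{1/2}\big|_{I=I_m}, & I_m>0,\\
2\,[\mu(\mu+2\eps w(0,K))]^{1/2}, & I_m=0,\ a=2,\\
a\mu, & I_m=0,\ a\ge3 .
\end{cases}
\end{equation}
This number is strictly positive.

\subsection{Quantum calculations}

The coupling connects the states $(n_1,n_2)=(aj,N-bj)$, $j=0,1,\dots$, which form a polyad. In them $K$ and $I$ take the values
\[
K=\hbar M,\qquad M=N+\frac12+\frac b{2a},\qquad J_j=\hbar\Big(aj+\frac12\Big).
\]
Varying $\hbar$ at fixed $N$, as in a correlation diagram, thus amounts to varying $K$. The Hamiltonian of the polyad is tridiagonal:
\begin{equation}\label{eq:mat}
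H_{jj}=F(J_j,K),\qquad
-H_{j,j+1}=t_j=\frac\eps2\,w\Big(J_j+\frac{a\hbar}2,K\Big)\left[\hbar^a\frac{(aj+a)!}{(aj)!}\right]^{1/2}.
\end{equation}
Relative changes of order $\hbar^2$ in $t_j$ affect nothing below, so the usual Fermi coupling, with $w\propto I_2^{b/2}$, is included. We truncate the matrix at a size that depends only on $N$, with the last $J_j$ between $3\Imax/4$ and $\Imax$. The effect of the truncation is exponentially small (Sec.~\ref{sec:reg}).

Let $\lambda_0,\lambda_1,\dots$ be the eigenvalues, counted from the bottom if $\chi>0$ and from the top if $\chi<0$. In a plot of $E/\hbar$ against $\hbar$, the first two are separated by
\[
G_N(K)=|\lambda_1-\lambda_0|/\hbar .
\]
The $N$th \emph{quantum resonance} is any minimizer $K_N$ of $G_N$ on $\mathcal W$. At that point we write $\hbar_N=K_N/M$, $E_N=(\lambda_0+\lambda_1)/2$, and $\Delta_N=|\lambda_1-\lambda_0|$. We check in Sec.~\ref{sec:qu} that, when the crossing is sharp, this is the avoided crossing of $(0,N)$ and $(a,N-b)$ studied in Ref.~\cite{ABB}.

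\section{Results and discussion}

\subsection{\label{sec:cl}Classical resonances}

\emph{Case $a=1$.} Here $U_{II}=F_{II}+\eps[w+O(I)]/(4I^{3/2})>0$ and $U_I\to-\infty$ as $I\to0$. Every $K$ is therefore regular, with $I_m>0$. Set
\[
\rho=(q/2)^{1/3},\qquad \delta=\chi\rho^2d,\qquad y=\pm I^{1/2}/\rho ,
\]
where the sign is that of $\cos\phi$. Equations~(\ref{eq:crit}) and (\ref{eq:omega}) become
\begin{equation}\label{eq:curve}
d=\frac1y-y^2+O(\rho^2),\qquad
\omega^2=\chi^2\rho^4\,[f(y)+O(\rho^2)],\qquad f(y)=\frac1{y^2}+2y .
\end{equation}
The error bounds also hold for derivatives, on compact sets of $y\neq0$. The energy of the orbit is $E_*-\Lambda\rho^2d+O(\rho^4)$.

A critical point can degenerate only on the branch $y<0$, where $F_{II}=\eps[w+O(I)]/(4I^{3/2})$ is required. This confines $y$ to a compact set, so Eq.~(\ref{eq:curve}) applies. The only bifurcation is then the fold of $d(y)$, a saddle node at
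\begin{equation}\label{eq:fold}
y=-2^{-1/3}+O(\rho^2),\qquad d=-3\cdot2^{-2/3}+O(\rho^2).
\end{equation}

The minimum of $U$ is the branch $y>0$. Along it $\omega^2\ge c\rho^4(y+y^{-2})$ in the whole window, where $c$ and $C$ denote positive constants. So the minimum of $\omega$ is also governed by Eq.~(\ref{eq:curve}). Since $f$ is strictly convex for $y>0$, with minimum $f(1)=3$, the function $\omega$ has a unique minimizer $K_\infty$, at which
\begin{equation}\label{eq:min}
d=O(\rho^2),\qquad \omega=\omega_\infty=\sqrt3\,|\chi|\rho^2\,[1+O(\rho^2)] .
\end{equation}

\emph{Case $a=2$.} Both functions $F\mp\eps wI$ are strictly convex in $I$. The stable resonant orbit branches from the origin at the simple zero $K_c$ of $\mu=\delta-\eps w(0,K)$, and the unstable one at $\delta=-\eps w(0,K)$. The two energies are $E_*\mp\Lambda q+O(\eps^2)$. Every $K\ne K_c$ is regular.

\emph{Case $a=3$.} The function $I^{1/2}U_{II}$ increases with $I^{1/2}$ and changes sign once. Hence $U$ has at most one interior local minimum, and $U_{II}>0$ there. The origin is a local minimum exactly when $\delta>0$. By Eq.~(\ref{eq:crit}), the two can coexist only if $I$ and $\delta$ are $O(\eps^2)$. With $I=q^2y^2$ and $\delta=\chi q^2d$,
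\[
\frac{U_I}{\chi q^2}=d+y^2-\frac32y+O(q^2),\qquad
\frac{U-U(0,K)}{\chi q^2I}=d+\frac12y^2-y+O(q^2).
\]
The first expression gives a saddle node at $(y,d)=(3/4,9/16)+O(q^2)$. The only other bifurcation is at $\delta=0$, where the unstable orbit passes through the origin. The two minima have equal depth when both expressions vanish with $y$ beyond the fold. By the implicit function theorem this happens at a single $K_c$, with $(y,d)=(1,1/2)+O(q^2)$, and there they exchange order. Every $K\neq K_c$ is regular.

\emph{Case $a\ge4$.} Now $wI^{a/2}$ is twice continuously differentiable, so $F\mp\eps wI^{a/2}$ are strictly convex, with slope $\delta$ at $I=0$. Both resonant orbits are born at $K_c=K_*$, and every other $K$ is regular.

Equation~(\ref{eq:conv}) converts these results into the bifurcation energies of Table~\ref{tab}.

\begin{table}[t]
\caption{\label{tab}Bifurcation energy and limit $E_\infty$ of the series of quantum resonances. The error applies to each of the two energies. The last column holds exactly for all small $\eps>0$.}
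\begin{ruledtabular}
\begin{tabular}{ccccc}
$a$ & $\Eb-E_*$ & $E_\infty-E_*$ & Error & $E_\infty=\Eb$\\ \hline
1 & $3\Lambda(q/4)^{2/3}$ & $0$ & $O(\eps^{4/3})$ & no\\
2 & $-\Lambda q$ & $-\Lambda q$ & $O(\eps^2)$ & yes\\
3 & $-9\Lambda q^2/16$ & $-\Lambda q^2/2$ & $O(\eps^4)$ & no\\
$\ge4$ & $0$ & $0$ & none & yes
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{\label{sec:qu}Quantum resonances}

Let $e_0(s)<e_1(s)<\cdots$ be the eigenvalues of $L_s=-\partial_y^2+sy^2+y^4$ on the real line, and put $\gamma(s)=e_2(s)-e_0(s)$.

\begin{theorem}\label{th1}
For the model (\ref{eq:mat}) and each sufficiently small fixed $\eps>0$, the energies $E_N$ converge as $N\to\infty$ to the limit $E_\infty$ in Table~\ref{tab}. It equals $\Eb$ if $a=2$ or $a\ge4$. If $a=1$ or $a=3$, it is not the energy of any bifurcation of the resonance. Moreover:

(i) For $a=1$, $G_N\to\omega$ uniformly on $\mathcal W$, $\Delta_N/\hbar_N\to\omega_\infty>0$, and
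\begin{equation}\label{eq:law}
\Eb-E_\infty=\Big(\frac{27}{16}\Big)^{1/6}\frac{\Lambda}{|\chi|}\,\omega_\infty+O(\eps^{4/3}).
\end{equation}
The limiting gap $\omega$ equals $(27/16)^{1/6}\omega_\infty$ at exactly two energies. The one farther from $E_\infty$ is $\Eb+O(\eps^{4/3})$.

(ii) For $a=2$,
\begin{equation}\label{eq:rate}
E_N-\Eb=-C_1s_N\,\hbar_N^{2/3},\qquad \Delta_N/\hbar_N^{4/3}\to C_2\min\gamma ,
\end{equation}
with $C_1=\frac12\Lambda q^{1/3}[1+O(\eps)]$ and $C_2=\frac12|\chi|q^{2/3}[1+O(\eps)]$. The sequence $s_N$ is bounded. Its limit points minimize $\gamma$ and are strictly negative.
\end{theorem}

Part (i) gives a rule with no adjustable parameter: the $1$:$b$ bifurcation lies on the flatter side of the avoided crossing, where the gap has grown by $9.1\%$. The rule has error $O(\eps^{4/3})$, whereas identifying $\Eb$ with $E_\infty$ has an error of exact order $\eps^{2/3}$.

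The failure for $a=1$ does not depend on integrability. Suppose that Eq.~(\ref{eq:full}) is the local form of a two-dimensional Hamiltonian of kinetic plus potential type, with smooth coefficients and compact energy shells near $E_*$. Let $\hat H$ be its Schr\"odinger operator. Polyads are no longer exact, and the two levels must be followed through crossings with many others. We do this with Gaussian beams. The \emph{level carried by} a state is the median of the eigenvalues of $\hat H$, weighted by their probabilities in that state. If one eigenstate holds more than half of the probability, this is its eigenvalue.

\begin{theorem}\label{th2}
Let $a=1$ and let $\eps>0$ be small and fixed. For $|E-E_*|\le3|\Lambda|\rho^2$, the Hamiltonian (\ref{eq:full}) has a smooth family of elliptic $1$:$b$ orbits, with action $2\pi A(E)$, period $T(E)$, and small stability angle $\alpha(E)\ne0$. The $1$:$b$ orbits near the bending orbit have exactly one bifurcation in this range, at
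\[
\Eb=E_*+3\Lambda(q/4)^{2/3}+O(\eps).
\]
For $\hbar=A(E)/M$, let $\lambda_0,\lambda_1$ be the levels carried by the beams on the elliptic family with polyad label $M$ and with zero and one transverse quanta [Eq.~(\ref{eq:beam})]. As $M\to\infty$, uniformly in $E$,
\[
\lambda_0,\lambda_1\to E,\qquad |\lambda_1-\lambda_0|/\hbar\to\omega(E)\equiv|\alpha(E)|/T(E).
\]
The function $\omega$ has a unique minimizer $E_\infty=E_*+O(\eps)$, so the energies of closest approach converge to $E_\infty\ne\Eb$. Equation~(\ref{eq:law}) and the rule following it hold with errors $O(\eps)$.
\end{theorem}

An explicit example is a stretch coupled to a hindered rotor,
\begin{equation}
H=\tfrac12(P_R^2+\omega_1^2R^2)+\tfrac12P_\theta^2-(1+\eps R)\cos\theta .
\end{equation}
The libration frequency falls from 1 to 0 with nonzero derivative, so each $b>\omega_1$ gives a resonance with $\delta',\chi\ne0$ and $\Lambda=\omega_1$. On a libration of modulus $k$ one has $\cos\theta=1-2k^2\,{\rm sn}^2(t,k)$. All its even harmonics are nonzero~\cite{DLMF}, so $w_*\ne0$ for even $b$. For each such $b$ and small $\eps$, the series converges strictly below the bifurcation energy.

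It remains to explain the straight lines of Ref.~\cite{ABB}. They arise when the limits are taken in the opposite order. Fix a large $N$. At $\eps=0$, convexity of $F$ implies that $\lambda_0=\lambda_1$ only where two neighboring diagonal entries $j,j+1$ cross, and these crossings are transversal in our small window. Degenerate perturbation theory gives them the gaps $2|t_j|+O(\eps^2)$. The factorial factor in $t_j$ is at least $\sqrt2$ times larger for $j\ge1$ than for $j=0$, while the other factors are nearly constant in the window. Thus, as $\eps\to0$, $K_N$ tends to the crossing of $(0,N)$ and $(a,N-b)$.

At that crossing $\delta=-\frac12(a+1)\chi\hbar+O(\hbar^2)$. Writing $D_N=|\lambda_2-E_N|$, we obtain, as $\eps\to0$ and up to relative errors $O(\hbar_N)$,
\begin{equation}\label{eq:sharp}
E_N-E_*=\frac{a+1}2\Lambda\hbar_N,\qquad
\Delta_N=\sqrt{a!}\,|\chi|q\,\hbar_N^{a/2},\qquad D_N=a^2|\chi|\hbar_N^2 .
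\end{equation}
Sharp crossings therefore lie near a line with intercept $E_*$. The four analytical limits of Ref.~\cite{ABB} are the values of $E_*$ for four choices of $h$. For $a=2$ this intercept is midway between the two bifurcations, to first order in $\eps$. For $a=1$, Eq.~(\ref{eq:sharp}) and Table~\ref{tab} give, to leading order,
\begin{equation}\label{eq:practical}
\Eb-E_*\simeq3\,(E_N-E_*)\Big(\frac{\Delta_N}{4D_N}\Big)^{2/3}.
\end{equation}
So the correction can also be read from a sharp series. Because of the power $2/3$, a ratio $\Delta_N/D_N$ as small as $0.004$ already shifts $\Eb$ by $3\%$ of $E_N-E_*$.

For LiCN, the coupled cubic coefficients of Ref.~\cite{ABB} give $\Lambda>0$ at all five resonances with $a=1$. The extrapolated energies should then lie below the bifurcations, and all five do. In Table~II of that work the differences are $4$, $12$, $37$, and $6$~cm$^{-1}$ for the 1:6, 1:8, and two 1:10 series, and at least $118$~cm$^{-1}$ for the frontier of scars. The largest difference belongs to the only series of broad crossings, as Eq.~(\ref{eq:law}) suggests. This comparison is qualitative, since extrapolation errors also contribute and the frontier of scars need not be weakly coupled.

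\subsection{\label{sec:th}Semiclassical theory}

Throughout the proof of Theorem~\ref{th1}, $\eps$ is fixed, and the constants in estimates as $\hbar\to0$ may depend on it.

\subsubsection{\label{sec:reg}Regular points}

The quadratic form of the matrix (\ref{eq:mat}) is
\begin{equation}\label{eq:form}
\langle u,Hu\rangle=\sum_j t_j|u_{j+1}-u_j|^2+\sum_jW_j|u_j|^2,\qquad W_j=F(J_j,K)-t_j-t_{j-1},
\end{equation}
with $t_{-1}=0$ and $u_j=0$ beyond the truncation. Let $t(I)=\eps wI^{a/2}/2$. The inequality between the geometric and arithmetic means gives $t_j\le t(J_j+a\hbar/2)$. The difference is $O(\hbar^{1/2})$ everywhere and $O(\hbar^2)$ away from $I=0$. The same two bounds hold for $W_j-U(J_j,K)$.

It follows that $\lambda_0\ge\min U-o(1)$. Two disjoint, slowly varying trial vectors, each spread over $\hbar^{-1/2}$ sites near the minimum, give the opposite bound for $\lambda_1$. Hence, uniformly in $K$,
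\begin{equation}\label{eq:bottom}
\lambda_0,\lambda_1\to\min_IU(I,K).
\end{equation}

For $J_j\ge2\Imax/3$ we then have $W_j\ge\lambda_1+c$. Backward induction in the eigenvalue equation gives $|u_j|\le t_{j-1}|u_{j-1}|/(t_{j-1}+c)$ there. The last components are thus exponentially small in $1/\hbar$, and so is the distance from $\lambda_0$ and $\lambda_1$ to eigenvalues of the untruncated polyad.

We use a discrete version of the standard localization argument~\cite{Simon}.

\begin{lemma}\label{loc}
Let $X$ be a real symmetric tridiagonal matrix on the sites $J_j$. Let $S$ be a fixed finite union of intervals near which its entries are bounded, and let $S'$ be a compact subset of the relative interior of $S$. Suppose that $X\ge\lambda+c$ on vectors supported outside $S'$. Then the eigenvalues of $X$ below $\lambda$ differ by $O(\hbar^2)$ from the corresponding eigenvalues of its restriction $X_S$.
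\end{lemma}

\emph{Proof.} Restriction can only raise eigenvalues. For the converse, choose smooth functions with $f_1^2+f_2^2=1$, where $f_1=1$ on $S'$ and $f_1=0$ outside $S$. The matrix $X-f_1Xf_1-f_2Xf_2$ has zero diagonal and off-diagonal entries
\[
\tfrac12X_{j,j+1}\sum_i[f_i(J_{j+1})-f_i(J_j)]^2=O(\hbar^2).
\]
The map $u\mapsto(f_1u,f_2u)$ is an isometry. The min-max principle therefore gives $\lambda_m(X)\ge\min\{\lambda_m(X_S),\lambda+c\}-O(\hbar^2)$. \hfill$\square$

\begin{lemma}\label{harm}
If $N\to\infty$ and $K\to\bar K$ with $\bar K$ regular, then $G_N(K)\to\omega(\bar K)$.
\end{lemma}

\emph{Proof.} Restrict to an interval of length $\tau$ around the minimum of $U$. We give a model operator $Q$ such that, on this interval and for large $N$,
\begin{equation}\label{eq:sandwich}
(1-\eta)Q-O(\hbar^2)\le H-\min U\le(1+\eta)Q+O(\hbar^2),
\end{equation}
where $\eta\to0$ as $\tau\to0$. Lemma~\ref{loc} applies to both $H$ and $Q$. Letting $N\to\infty$ and then $\tau\to0$, it suffices to show that the first two levels of $Q$ are $O(\hbar)$, with spacing $\hbar\omega(\bar K)+o(\hbar)$.

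If $I_m>0$, Eq.~(\ref{eq:form}) gives Eq.~(\ref{eq:sandwich}) with
\[
\langle u,Qu\rangle=\sum_{j\in\mathbb Z}\Big[t\,|u_{j+1}-u_j|^2+\tfrac12U_{II}(J_j-I_m)^2|u_j|^2\Big],
\]
where $t$ and $U_{II}$ are evaluated at $I_m$. Fourier series turn $Q$ into the pendulum operator
\[
\tfrac12U_{II}(-ia\hbar\,\partial_\psi+\hbar/2-I_m)^2+2t(1-\cos\psi).
\]
The constant in the kinetic term can be gauged away near the single well $\psi=0$. In a nondegenerate well, each low-lying level equals that of the harmonic approximation up to $o(\hbar)$~\cite{Simon}. The levels are therefore $a\hbar(2tU_{II})^{1/2}(m+\frac12)+o(\hbar)$, as required.

If $I_m=0$ and $a\ge3$, then $t_j+t_{j-1}\le C\tau^{1/2}J_j$ on the interval. We can take the diagonal matrix $Q=\mu J_j$, whose spacing is $a\hbar\mu$.

If $I_m=0$ and $a=2$, identify the sites with the even eigenstates of $\hat I=(x^2+p^2)/2$, where $p=-i\hbar\partial_x$. The operator $\eps\,p\,w(\hat I,K)\,p$ has off-diagonal entries exactly $-t_j$. Its diagonal entry at $J=J_j$ is
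\[
\tfrac\eps2\big[(J+\tfrac\hbar2)w(J+\hbar)+(J-\tfrac\hbar2)w(J-\hbar)\big]=\eps Jw(J)+O(\hbar^2).
\]
Consequently
\begin{equation}\label{eq:factor}
H=U(\hat I,K)+\eps\,p\,w(\hat I,K)\,p+O(\hbar^2).
\end{equation}
We take $Q=\mu\hat I+\eps w(0,K)p^2$. This is a harmonic oscillator whose even levels have spacing $\hbar\omega$. \hfill$\square$

\subsubsection{Resonances with $a=1$ and $a\ge3$}

For $a=1$ every point is regular, so Lemma~\ref{harm} and compactness give $G_N\to\omega$ uniformly. Hence $K_N\to K_\infty$, and Eqs.~(\ref{eq:bottom}) and (\ref{eq:min}) give $E_\infty=E_*+O(\rho^4)$. By Eq.~(\ref{eq:fold}), $\Eb-E_\infty=3\cdot2^{-2/3}\Lambda\rho^2+O(\rho^4)$. This is Eq.~(\ref{eq:law}), because $\sqrt3\cdot2^{-2/3}=(27/16)^{1/6}$.

Up to $O(\rho^2)$, the condition $\omega=(27/16)^{1/6}\omega_\infty$ reads $f(y)=9\cdot2^{-4/3}$. It has two simple positive roots. One is $y=2^{2/3}$, where $d=-3\cdot2^{-2/3}$ is precisely the value at the fold. The other lies in $(1/2,1)$, since $f(1/2)=5$, and there $0<d<7/4<3\cdot2^{-2/3}$. This proves part (i). Minimizing $|\lambda_1-\lambda_0|$ instead of $G_N$ would insert a factor $K=K_*[1+O(\rho^2)]$, which the error terms absorb.

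For $a\ge2$ the only nonregular point is $K_c$. It is enough to prove that $\min G_N\to0$. Lemma~\ref{harm} then excludes any regular limit point of $K_N$, so $K_N\to K_c$, and Eq.~(\ref{eq:bottom}) gives $E_\infty=F(0,K_c)$. This is the value in Table~\ref{tab}.

For $a=3$ and $K$ near $K_c$, apply Lemma~\ref{loc} with one interval around each local minimum of $U$. The restricted matrix is a sum of two blocks, whose index ranges can be kept fixed as $K$ varies. Their lowest eigenvalues are continuous in $K$ and tend to the two local minimum values, which exchange order at $K_c$. For large $N$ they therefore coincide at some $K$. At that point $\lambda_1-\lambda_0=O(\hbar^2)$.

For $a\ge4$ take $K=K_*$. Since $t(I)$ is twice continuously differentiable and $t_0=O(\hbar^2)$, we have $W_j\ge U(J_j,K_*)-O(\hbar^2)\ge E_*-O(\hbar^2)$ for all $j$. The first $2\times2$ block of the matrix is $E_*+O(\hbar^2)$. Again $\lambda_1-\lambda_0=O(\hbar^2)$.

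\subsubsection{Resonances with $a=2$}

We first need a property of the quartic oscillator. The harmonic approximation gives $\gamma\sim4s^{1/2}$ as $s\to+\infty$ and $\gamma\sim2(2|s|)^{1/2}$ as $s\to-\infty$. Thus $\gamma$ attains a positive minimum.

\begin{lemma}\label{quartic}
$\gamma'(s)>0$ for all $s\ge0$. Hence every minimizer of $\gamma$ is negative.
\end{lemma}

\emph{Proof.} In an eigenstate of $L_s$ with eigenvalue $e$, put $m_k=\langle y^k\rangle$ and $v=sy^2+y^4$. The hypervirial identity $\langle\xi'''+4\xi'(e-v)-2\xi v'\rangle=0$, with $\xi=y$ and $\xi=y^3$, gives
\[
e=2sm_2+3m_4,\qquad 6+12em_2=16sm_4+20m_6 .
\]
The kinetic energy is $sm_2+2m_4\le2e/3$, so the uncertainty relation implies $6\le16em_2$. Using also $m_6\ge m_4^2/m_2$, we find
\[
28em_2\ge\frac{20m_4}{3m_2}(2sm_2+3m_4)=\frac{20m_4}{3m_2}\,e .
\]
Thus $m_2^2\le m_4\le\frac{21}5m_2^2$, and every eigenstate satisfies
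\[
2sm_2+3m_2^2\le e\le\tfrac{21}5(2sm_2+3m_2^2).
\]
By the Hellmann--Feynman theorem, $\gamma'$ is the value of $m_2$ in state 2 minus its value in state 0. So $\gamma'\le0$ would imply $e_2\le\frac{21}5e_0$.

To exclude this, let $\nu>0$ solve $\nu^2=s+5/\nu$ and put $\beta=5/(2\nu)$. The inequality $y^4\ge2\beta y^2-\beta^2$ gives $e_2\ge5\nu-25/(4\nu^2)$. The trial function $e^{-\nu y^2/2}$ gives $e_0\le\nu-7/(4\nu^2)$. Hence $e_2>5e_0>0$, a contradiction. \hfill$\square$

Now take any sequence with $N\to\infty$ and $K\to K_c$. Put $g=\eps w(0,K_c)$, $\kappa=U_{II}(0,K_c)$, and $\mu_+=\max(\mu,0)$. Both $\mu$ and $I_m$ tend to zero, $\mu_+I_m=0$, and $\mu_+-\kappa I_m=\mu[1+o(1)]$. By Eq.~(\ref{eq:factor}) and Taylor's theorem, Eq.~(\ref{eq:sandwich}) holds on $[0,\tau]$ with
\[
Q=gp^2+\mu_+\hat I+\tfrac\kappa2(\hat I-I_m)^2 .
\]
We compare $Q$, on even functions, with
\[
B=gp^2+Y(x),\qquad Y=\tfrac12\mu_+x^2+\tfrac\kappa2\big(\tfrac12x^2-I_m\big)^2 .
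\]
The substitution $x=\sqrt2\,(g\hbar^2/\kappa)^{1/6}y$ gives $B=\mathcal E\,(L_s-\min v)$, where
\begin{equation}\label{eq:scale}
\mathcal E=\tfrac12(g^2\kappa\hbar^4)^{1/3},\qquad s=\frac{2(\mu_+-\kappa I_m)}{(g\kappa^2\hbar^2)^{1/3}} .
\end{equation}
Let $\ell$ be the second even eigenvalue of $B$. Continuity in $s$ and the harmonic asymptotics at $s\to\pm\infty$ give $\ell\to0$ and $c\hbar^{4/3}\le\ell\le C\mathcal E\gamma(s)$, whether or not $s$ stays bounded.

Expanding the square yields the exact identity
\[
Q-B=\tfrac12(\mu_+-\kappa I_m)p^2+\tfrac\kappa8p^4+\tfrac\kappa4\,px^2p-\tfrac\kappa4\hbar^2 .
\]
In particular $Q\ge[1-o(1)]B-\kappa\hbar^2/4$. For the upper bound, let $\psi$ be a normalized combination of the first two even eigenfunctions of $B$. We have $\|p\psi\|^2\le\ell/g$ and $\langle Y\rangle\le\ell$. Also
\[
B^2=g^2p^4+Y^2+2g\,pYp-g\hbar^2Y'',\qquad Y''\le C(1+Y).
\]
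Therefore $\|p^2\psi\|^2$ and $\langle p\psi,Yp\psi\rangle$ are $O(\ell^2+\hbar^2)=o(\ell)$. For each $\tau>0$ we eventually have $x^2\le\tau+C_\tau Y$, so $\|xp\psi\|^2=o(\ell)$ as well. Hence $\langle\psi,(Q-B)\psi\rangle=o(\ell)$.

By min-max, the first two even eigenvalues of $Q$ and $B$ differ by $o(\ell)$. Lemma~\ref{loc} and Eq.~(\ref{eq:sandwich}) extend this to $H-\min U$. We have shown that
\begin{equation}\label{eq:gap2}
\lambda_1-\lambda_0=\mathcal E\,\gamma(s)\,[1+o(1)]
\end{equation}
along every sequence $K\to K_c$.

Choose $K$ so that $s$ minimizes $\gamma$. Then $G_N=O(\hbar^{1/3})$, so $\min G_N\to0$ and $K_N\to K_c$. Applying Eq.~(\ref{eq:gap2}) to $K_N$ itself shows that $\gamma(s)\to\min\gamma$ along the series. Thus $s$ is bounded, and its limit points are negative by Lemma~\ref{quartic}. Finally,
\[
E_N=F(0,K_N)+O(\hbar^{4/3})=\Eb+\frac{F_K(0,K_c)}{\mu'(K_c)}\,\mu(K_N)+O(\hbar^{4/3}),
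\]
and the coefficient of $\mu$ is $-(\Lambda/\chi)[1+O(\eps)]$. Inserting Eq.~(\ref{eq:scale}) gives Eq.~(\ref{eq:rate}) with $s_N=s+o(1)$. This completes the proof of Theorem~\ref{th1}.

\subsubsection{Nonintegrable coupling}

We begin the proof of Theorem~\ref{th2} with the classical return map. Put $\zeta=I^{1/2}e^{-i\phi}$ and expand
\[
V=V_0(K,\phi_2)-{\rm Re}[V_1(K,\phi_2)\bar\zeta]+O(|\zeta|^2),
\]
where $V_1(K_*,\cdot)$ has mean $w_*$. With $\phi_2$ as time, the motion on an energy shell obeys $d\zeta/d\phi_2=-i(\partial H/\partial\bar\zeta)/H_K$. Set $\zeta=\rho Z$ and $E=E_*-\Lambda\rho^2d$, and recall that $\eps w_*=2\chi\rho^3$. Solving $H=E$ for $K$ gives $\delta=\chi\rho^2d+O(\rho^3)$. Hence
\[
\frac{dZ}{d\phi_2}=-i\frac{\chi\rho^2}{\Omega}\Big[(d+|Z|^2)Z-\frac{V_1(K_*,\phi_2)}{w_*}+O(\rho)\Big].
\]
Integration over one period gives the return map
\begin{equation}
P(Z)=Z-i\sigma\big[(d+|Z|^2)Z-1+O(\rho)\big],\qquad \sigma=2\pi\chi\rho^2/\Omega .
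\end{equation}
The remainders are $\rho$ times smooth functions, for bounded $Z$ and $d$. No fixed points are lost by bounding $Z$. Indeed, for $\rho\ll|\zeta|\ll1$ the uncoupled map displaces $\zeta$ by at least $c|\zeta|^3$, and the coupling adds only $O(\rho^3)$.

At $\rho=0$ the bracket vanishes exactly when $Z=y$ is real and $d=1/y-y^2$. Its derivatives there with respect to $d$ and ${\rm Im}\,Z$ are $y$ and $i/y$, so this curve of fixed points persists for small $\rho$. Its Jacobian determinant with respect to $Z$ is $(d+3y^2)(d+y^2)=f(y)$. Since $\det DP=1$ at a fixed point,
\[
d=\frac1y-y^2+O(\rho),\qquad 2-{\rm tr}\,DP=\det(DP-1)=\sigma^2[f(y)+O(\rho)].
\]
The branch $y>0$ is thus elliptic, with $4\sin^2(\alpha/2)=2-{\rm tr}\,DP$ and $T=2\pi/|\Omega|+O(\rho^2)$. So $\omega=|\alpha|/T$ satisfies Eq.~(\ref{eq:curve}), with $O(\rho)$ in place of $O(\rho^2)$. The statements of Theorem~\ref{th2} about $\Eb$ and $\omega$ now follow as in the integrable case.

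We build the beams by averaging wave packets over the orbit, following the idea of Ref.~\cite{PaulUribe}. Two standard facts are needed. First, extend $A$ to a smooth nondecreasing function that is constant outside a slightly larger interval. Then $\hat A=A(\hat H)$ is a semiclassical operator with Weyl symbol $A(H)+O(\hbar^2)$~\cite{Helffer}. Second, a Hermite--Gaussian packet $\Phi(t)$, propagated with the quadratic Taylor expansion of this symbol along a trajectory, satisfies $\|(i\hbar\partial_t-\hat A)\Phi\|=O(\hbar^{3/2})$ for bounded times~\cite{Robert}.

Since $A'=T/2\pi$, every orbit of the family has period $2\pi$ under the flow of $A(H)$. The monodromy is therefore the identity on the symplectic plane tangent to the family. On the complementary plane it is conjugate to a rotation by $\alpha$. Take a normalized packet $\Phi_n$ adapted to this splitting, Gaussian in the first factor and with $n$ quanta in the second. Its action phase over a period, $\oint p\,dq-2\pi A$, vanishes. Thus
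\[
\Phi_n(2\pi)=e^{-2\pi ic_0-i(n+1/2)\alpha}\,\Phi_n(0),
\]
where $c_0\in\{0,\frac12\}$ is the metaplectic sign, which is constant along the family.

For $M\in\mathbb Z+c_0$, define $E^{(n)}$ and the beam $u_n$ on the orbit of that energy by
\begin{equation}\label{eq:beam}
A(E^{(n)})=\hbar\Big[M+\Big(n+\frac12\Big)\frac{\alpha(E^{(n)})}{2\pi}\Big],\qquad
u_n=\int_0^{2\pi}e^{itA(E^{(n)})/\hbar}\,\Phi_n(t)\,dt .
\end{equation}
On the uncoupled bending orbit $\alpha=2\pi\delta/\omega_2$, and this rule with $M=N+(1+b)/2$ gives the energy of $(n,N-bn)$ up to $O(\hbar^2)$. So $u_0$ and $u_1$ continue the pair of states that defines the series.

The integrand in Eq.~(\ref{eq:beam}) is periodic. Integration by parts gives $\|[\hat A-A(E^{(n)})]u_n\|=O(\hbar^{3/2})$. The overlap of the integrands at $t$ and $t'$ decays rapidly in $(t-t')/\hbar^{1/2}$, with $t-t'$ taken modulo $2\pi$. It tends to a positive Gaussian in that variable, because the displacement along the orbit acts only on the first factor. Hence $\|u_n\|^2\ge c\hbar^{1/2}$, and
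\[
\|[\hat A-A(E^{(n)})]u_n\|\le C\hbar^{5/4}\|u_n\| .
\]
By Chebyshev's inequality, three quarters of the probability in $u_n$ lies on eigenvalues of $\hat H$ within $O(\hbar^{5/4})$ of $E^{(n)}$. The median $\lambda_n$ lies there too.

Subtracting the rules (\ref{eq:beam}) for $n=1$ and $n=0$, with $\hbar M=A(E)$, we get
\[
\lambda_1-\lambda_0=\hbar\,\alpha(E)/T(E)+O(\hbar^{5/4}),
\]
uniformly in $E$. Since $\omega$ has a unique minimizer, any sequence of energies that minimizes $|\lambda_1-\lambda_0|/\hbar$ up to $o(1)$ converges to it. This proves Theorem~\ref{th2}.

\section{\label{sec:end}Summary and conclusions}

For a weakly coupled resonance Hamiltonian, every nondegenerate series of avoided crossings of the type found in Ref.~\cite{ABB} has a semiclassical limit. The limit is the classical bifurcation energy exactly when $a=2$ or $a\ge4$, and for $a=2$ the final approach follows a $\hbar^{2/3}$ law. For $a=3$ the series selects the point where two stable orbits with the same $K$ have the same energy. For $a=1$ it selects the minimum of the stability frequency of an orbit that takes no part in the saddle node. In that case the bifurcation energy can still be recovered from the spectrum, by Eq.~(\ref{eq:practical}) when the crossings are sharp and by the ratio $(27/16)^{1/6}$ in the semiclassical limit.

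The extension to nonintegrable systems has been proved only for $a=1$, and the explicit constants require weak coupling. The beam construction itself needs only a family of elliptic orbits. This suggests a classical test for the frontier of scars in LiCN, which we have not carried out: compare the limit of that series with a minimum of $|\alpha|/T$ along the stable orbit that supports its states.

\end{document}
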